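# Optimal entanglement manipulation under area laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** An area law limits how much entanglement a many-body state has, but does not reveal where it is stored. Macêdo and Chaves recently showed that polynomially many copies do not suffice to estimate, distill or dilute the entanglement of magic-dominated area-law states. We determine the cost of these tasks. Consider $n$ qubits in $D\ge2$ dimensions, cut into halves $A|\bar A$, with stabilizer nullity at most $\nu=\omega(\log n)$. Each task takes $2^{\Theta(\min\{\nu,|\partial A|\})}$ copies. With $k\ge\mathrm{poly}(n)$ copies, dilution takes $\Theta(|\partial A|+\min\{\nu,n/(\log k)^{1/(D-1)}\})$ Bell pairs, which can be almost a volume law. The hard states also obey a magic area law. If only the von Neumann entropy obeys an area law, the exponent $1/(D-1)$ changes to $1/D$, and tomography takes $2^{\Theta(n^{D/(D+1)})}$ copies. All bounds are unconditional.

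## I. Introduction

The entanglement of a region in a low-energy lattice state usually grows with its boundary rather than its volume [1]. For a known state, this area law has an operational meaning: the region can be compressed into a number of qubits proportional to its boundary [2]. An observer who only receives copies of the state must first find the compression.

That step can be expensive. Pseudoentangled states hide their entanglement from efficient observers [3], and limited resources change the optimal rates of distillation and dilution [4,5]. Gu, Oliviero and Leone [6] related this difficulty to non-stabilizerness, or magic. They gave efficient protocols for entanglement-dominated (ED) states, and ruled them out for general magic-dominated (MD) states.

Macêdo and Chaves [7] proved that this no-go result survives a strict area law. They also proved that ED area-law states obey an area law for magic. Their hard instances occupy polylogarithmically many sites, so the resulting bounds are at most quasipolynomial in copies and polylogarithmic in Bell pairs. This leaves open how large the costs really are, and whether a magic area law lowers them.

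In this work we answer both questions with matching upper and lower bounds. The answer depends on which Rényi entropy $S_\alpha$ obeys the area law. With no restriction on magic, it is as follows, up to constant factors.

| Area law | Bell pairs for dilution from $k$ copies | $\log k$ needed for an area-law cost | $\log k$ needed to estimate the entropy |
|---|---|---|---|
| $\alpha<1$, $D\ge2$ | $n/(\log k)^{1/(D-1)}$ | $n^{(D-1)/D}$ | $n^{(D-1)/D}$ |
| $\alpha=1$, $D\ge1$ | $n/(\log k)^{1/D}$ | $n^{D/(D+1)}$ | $n$ |

The second column applies from $k=\mathrm{poly}(n)$ up to the threshold in the third.

Several earlier results are close to ours. Pseudoentangled lattice states were constructed in Refs. [3,8,9], but their area laws hold only up to factors that grow with $n$. Ref. [4] proves a dilution cost of $\tilde\Omega(n)$ per copy for weakly entangled states, without lattice geometry and without fixing the logarithmic factors. Ge and Eisert [10] showed that area-law states contain a subspace of dimension $2^{\Omega(|\partial A|)}$. We use their hyperplane embedding, the subset phase states of Ref. [3], the low-weight branches of Ref. [4], and sequential tomography [11]. To our knowledge, the tight trade-offs and the exponent $D/(D+1)$ are new.

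Sec. II fixes the setting. Sec. III treats the area law of Ref. [7], Sec. IV treats weaker area laws, and Sec. V concludes. Longer proofs are in the appendices.

## II. Area laws and copy-limited protocols

### A. Entanglement and magic on the lattice

We place $n=L^D$ qubits on $\Lambda=\{1,\dots,L\}^D$, with $L$ even and sufficiently large. For $X\subseteq\Lambda$, let $\partial X$ be the set of edges joining $X$ to $\bar X$. Counting boundary sites instead, as in Ref. [7], changes its size by at most a factor $2D$. The cut is

$$A=\{x:x_1\le L/2\},\qquad a\equiv|\partial A|=L^{D-1}.$$

Logarithms are base two, $\psi=|\psi\rangle\langle\psi|$, and $S=S_1$. A pure state has stabilizer nullity $\nu(\psi)$ if its stabilizer group has $2^{n-\nu(\psi)}$ elements. It is ED across $X|\bar X$ if $S(\psi_X)=\omega(\nu(\psi))$, and MD if $S(\psi_X)=O(\nu(\psi))$ [6]. Subsystem magic is measured by [12]

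$$\tilde M_2(\psi_X)=-\log\Big[2^{-|X|}\sum_{P}\langle P\rangle^4\Big]-S_2(\psi_X),$$

where $P$ runs over Pauli strings on $X$.

**Definition 1.** Fix $c\ge3$. The class $\mathcal A_\alpha$ consists of the pure states with $S_\alpha(\psi_X)\le c|\partial X|$ for every $X\subseteq\Lambda$. Its subclass of nullity at most $\nu$ is $\mathcal A_{\alpha,\nu}$.

The area law of Ref. [7] corresponds to $\mathcal A_0$, the smallest of these classes. Implied constants may depend on $D$, $c$ and $\alpha$. We write $\mu=\min\{\nu,a\}$.

We use one geometric result, a consequence of the edge-isoperimetric inequality of Bollobás and Leader [13]. For $0<|X|\le n/2$,

$$|\partial X|\ge|X|^{1-1/D}\ge|X|/L.\tag{1}$$

### B. The three tasks

**Definition 2.** A protocol knows the class of $\psi$ and receives $k$ copies of it.

1. An *estimator* measures the copies jointly. It has error $\Delta$ if its output is within $\Delta$ of $S(\psi_A)$ with probability at least $2/3$.
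2. A *distillation protocol* measures $k-t$ copies jointly and announces the outcome. It then applies local operations and classical communication (LOCC) to the other $t\ge1$ copies. It reaches rate $M_+$ if, with probability at least $2/3$, it outputs at least $tM_+$ qubit pairs that all pass the projection onto a Bell state.
3. In a *dilution protocol*, Alice holds the copies. Using LOCC and $M_-$ Bell pairs, she and Bob must prepare one copy across $A|\bar A$ with fidelity at least $2/3$. A protocol that chooses its consumption adaptively is aborted if it exceeds $M_-$.

Giving the copies to one party is the dilution model of Refs. [4,6]. Let $M_-^\star(k)$ be the least $M_-$ with which one protocol succeeds on the whole class. Our lower bounds allow unlimited computation and classical communication.

LOCC cannot increase the Schmidt number. Moreover, a state of Schmidt number $r$ has fidelity at most $r2^{-m}$ with any maximally entangled state of rank $2^m$ [14]. Placing a Bell pair on every edge of $\partial A$ therefore gives, for all our classes,

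$$M_-^\star(k)\ge a.\tag{2}$$

## III. The cost of area-law entanglement

### A. Hardness at every scale

**Theorem 1.** *Let $D\ge2$, and let $s$ be an integer with $2\log(k+1)+2\le s\le\mu$. The following hold for $k$-copy protocols on $\mathcal A_{0,\nu}$.*

1. *No estimator has error below $(\mu-s)/2$ on all states with $S(\psi_A)\in\{s,\mu\}$.*
2. *No distillation protocol reaches rate $s+1$ on all states with $S(\psi_A)=\mu$.*
3. *Any dilution protocol that succeeds on all states with $S(\psi_A)=s$ has*

$$M_-\ge\min\Big\{\nu,\ \frac{n}{4s^{1/(D-1)}}\Big\}-1,$$

*even if some of the copies are given to Bob.*

*All three statements remain true for the subclass of states that are MD across every cut and satisfy*

$$\tilde M_2(\psi_X)\le3|\partial X|\quad\text{for all }|X|\le n/2.\tag{3}$$

Appendix A contains the proof. The hard states live on hyperplanes spaced about $s^{1/(D-1)}$ apart. Small regions obey the area law because they contain few active sites. Large regions obey it because the state has only $2^s$ amplitudes.

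For example, take $D=2$, $\nu=n$ and $k=\mathrm{poly}(n)$. There are area-law states with $O(\log n)$ ebits across the cut whose dilution requires $\Omega(n/\log n)$ Bell pairs.

Eq. (3) shows that the magic area law of Ref. [7], although necessary for entanglement domination, is not sufficient for it. Imposing that law leaves all our lower bounds for $\mathcal A_{0,\nu}$ unchanged.

### B. Matching protocols

We say that a procedure *compresses $X$ to $q$ qubits with error $\varepsilon$* if, with probability at least $1-\varepsilon$, it finds a projector $\Pi$ on $X$ with rank at most $2^q$ and $\mathrm{tr}(\Pi\psi_X)\ge1-\varepsilon$.

**Lemma 1.** *Let $X\in\{\bar A,\Lambda\}$, $1\le\ell\le L$ and $0<\varepsilon<1/2$. One can compress $X$ with error $\varepsilon$ as follows.*

- *(a) If $\nu(\psi)\le\nu$, to $q\le S_2(\psi_X)+\nu$ qubits, using $\mathrm{poly}(n/\varepsilon)$ copies.*
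- *(b) If $\psi\in\mathcal A_\alpha$ with $\alpha<1$, to $O\big(n/\ell+n\ell^{-D}\log(n/\varepsilon)\big)$ qubits, using $2^{O(\ell^{D-1})}\mathrm{poly}(n/\varepsilon)$ copies.*
- *(c) If $\psi\in\mathcal A_1$, to $O(n/(\varepsilon\ell))$ qubits, using $2^{O(\ell^{D})}\mathrm{poly}(n/\varepsilon)$ copies.*

*Learning, encoding and decoding take time polynomial in these copy bounds.*

Part (a) is the mechanism behind the ED protocols of Refs. [6,15], which we reprove for completeness. In part (b), a box is learned at a cost exponential in its surface rather than its volume. This is what makes Theorem 1 tight.

**Theorem 2.** *Let $D\ge2$ and $0\le\alpha<1$. There is a constant $b$ such that the following hold on $\mathcal A_{\alpha,\nu}$ for $k\ge n^b$.*

1. *A polynomial-time estimator has error $\nu/2+1$.*
2. *A dilution protocol running in time $\mathrm{poly}(k)$ uses $O\big(a+\min\{\nu,n/(\log k)^{1/(D-1)}\}\big)$ Bell pairs.*
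3. *If $k\ge n^b2^{b\mu}$, one can estimate with error $1$, distill at rate $S(\psi_A)-1$, and dilute with $O(S(\psi_A)+1)$ Bell pairs.*

Both results are proved in Appendix B. Combining the two theorems gives our main conclusion.

**Corollary 1.** *Let $D\ge2$ and $0\le\alpha<1$. On $\mathcal A_{\alpha,\nu}$, for all $0\le\nu\le n$ and $k\ge n^b$,*

$$M_-^\star(k)=\Theta\Big(|\partial A|+\min\Big\{\nu,\frac{n}{(\log k)^{1/(D-1)}}\Big\}\Big).\tag{4}$$

*If $\nu=\omega(\log n)$, then on states with $S(\psi_A)=\omega(\log n)$, $2^{\Theta(\mu)}$ copies are necessary and sufficient for each of the following:*

- *estimation with relative error $1/3$;*
- *distillation with $M_+\ge\gamma S(\psi_A)$, for fixed $0<\gamma<1$;*
- *dilution with $M_-\le CS(\psi_A)$, for fixed and sufficiently large $C$.*

*Proof.* The upper bounds are Theorem 2. For the lower bound in Eq. (4), put $s=\lceil2\log(k+1)\rceil+2$. If $s\le\mu$, combine Theorem 1 with Eq. (2). If $s>a$ or $\nu<s\le a$, the minimum in Eq. (4) is $O(a)$, so Eq. (2) suffices.

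For the second claim, take $s=\lfloor\beta\mu\rfloor$ with a small constant $\beta$, and any $k$ with $2\log(k+1)+2\le s$. Then $(\mu-s)/2>\mu/3$ and $s+1\le\gamma\mu$. Since $s\le L^{D-1}$, the dilution bound is at least $\mu/4-1>Cs$. Theorem 1 thus excludes all three tasks. ∎

The second claim contains Theorem 1 of Ref. [7], with the optimal exponent up to a constant factor. For sufficiently large polynomial $k$ and $\nu\le a$, even the leading constant of the estimation error is determined: the optimal error is $\nu/2\pm O(\log n)$.

## IV. Weaker area laws

For gapped ground states, the von Neumann area law is the natural assumption. A proof in two dimensions has recently been announced [16], whereas the Rényi version with $\alpha<1$ can fail [17]. We use neither result. The index $\alpha=1$ is also known to be a borderline for matrix product approximations [18]. It has its own trade-off here.

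By *tomography* we mean finding a classical description of a state that has fidelity at least $0.9$ with $\psi$, with probability at least $0.9$.

**Theorem 3.** *Let $D\ge1$. There are constants $b,c_1,c_2>0$ such that the following hold on $\mathcal A_1$.*

1. *For $k\ge n^b$,*

$$M_-^\star(k)=\begin{cases}\Theta\big(n/(\log k)^{1/D}\big),&\log k\le c_1n^{D/(D+1)},\\[2pt]\Theta(|\partial A|),&\log k\ge c_2n^{D/(D+1)}.\end{cases}$$

*The first value is attained in time $\mathrm{poly}(k)$.*

2. *Tomography has sample complexity $2^{\Theta(n^{D/(D+1)})}$.*
3. *Estimation with relative error $1/3$ has sample complexity $2^{\Theta(n)}$ on states with $S(\psi_A)=\Theta(|\partial A|)$.*

*For fixed $\alpha>1$, the class $\mathcal A_\alpha$ has $M_-^\star(k)=\Theta(n)$ whenever $n\le k\le2^{c_1n}$, with $c_1$ depending on $\alpha$.*

The proof is in Appendix C. Unlike Eq. (4), this trade-off has a jump. When $\log k$ grows by a constant factor near the threshold, the cost falls from order $n^{D/(D+1)}$ to order $n^{(D-1)/D}$.

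Ref. [7] notes that one-dimensional systems can escape the hardness result. Theorem 3 shows that this requires more than a von Neumann area law. Under that promise alone, learning a chain takes $2^{\Theta(\sqrt n)}$ copies.

## V. Conclusions

We have determined the worst-case cost of manipulating unknown area-law states. Under the area law of Ref. [7], the smaller of the nullity and the boundary area sets the sample complexity. With polynomially many copies, the area law saves only a power of $\log n$ over teleporting half of the system. That power is $1/(D-1)$ for $\alpha<1$, $1/D$ for $\alpha=1$, and zero for $\alpha>1$.

Our hard states are not claimed to be ground states, so a spectral gap may allow cheaper protocols. The distillation bound in Theorem 2 concerns copies only, not running time. The dilution lower bounds in Theorem 3 use the fact that Bob has no copies, and we leave open their form when he does.

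## Appendix A: Ensembles on sparse hyperplanes and proof of Theorem 1

Choose sets $Q_1\subseteq A$ and $Q_2\subseteq\bar A$ of $m$ sites each, and let $Q=Q_1\cup Q_2$. For $1\le s\le m$ and $0<\eta\le1$, draw a uniformly random set $T\subseteq\{0,1\}^m$ of size $2^s$ and independent uniform phases $\theta_y$. Put

$$p=(1-\eta)\delta_{0^m}+\eta\,\mathrm{Unif}(T),\qquad|\psi\rangle=\sum_y\sqrt{p(y)}\,e^{i\theta_y}|y\rangle_{Q_1}|y\rangle_{Q_2}|0\cdots0\rangle_{\bar Q}.$$

Call this ensemble $\mathcal E_{s,\eta}$, and write $\mathcal E_s=\mathcal E_{s,1}$. The Schmidt probabilities across $A|\bar A$ are $p$. In particular, states in $\mathcal E_s$ have a flat spectrum and $S(\psi_A)=s$.

The next lemma is a variant of the collision argument of Ref. [3].

**Lemma 2.** *For $s\le s'\le m$, the averages of $\psi^{\otimes k}$ over $\mathcal E_{s,\eta}$ and $\mathcal E_{s',\eta}$ are within trace distance $\binom k22^{-s}$.*

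*Proof.* Averaging the phases gives $\sum_w\Pr[w]\,|w\rangle\langle w|$. Here $w$ is the multiset of $k$ independent samples from $p$, and $|w\rangle$ is the normalized sum over its orderings. It therefore suffices to compare the classical samples.

These arise from $k$ uniform samples from $T$ by replacing each with $0^m$ with probability $1-\eta$. Conditioned on being distinct, and averaged over $T$, the samples from $T$ form a uniform tuple of distinct strings. This distribution does not depend on $|T|$. In both ensembles a collision has probability at most $\binom k22^{-s}$. ∎

**Lemma 3.** *Let $D\ge2$. Suppose that $\ell$ divides $x_1$ for every $x\in Q$, and that $s\le(2\ell)^{D-1}$. Then every state in $\mathcal E_s$ lies in $\mathcal A_{0,m}$ and satisfies Eq. (3). Almost surely, it is MD across every cut.*

*Proof.* For $|X|\le n/2$, we first show that

$$|\partial X|\ge s\quad\text{or}\quad|X\cap Q|\le3|\partial X|.\tag{A1}$$

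Split $X$ into maximal runs in the first coordinate direction. A run of length $r$ that starts at $x_1=1$ contains at most $r/\ell$ sites of $Q$. Any other run contains at most $r/\ell+1$, and is preceded by its own edge of $\partial X$. Hence $|X\cap Q|\le|X|/\ell+|\partial X|$. If $|\partial X|<s$, Eq. (1) gives

$$|X|\le|\partial X|^{D/(D-1)}\le2\ell|\partial X|,$$

and Eq. (A1) follows.

The state has $2^s$ nonzero amplitudes and equals $|0\rangle$ outside $Q$. Thus $S_0(\psi_X)\le\min\{s,|X\cap Q|\}\le3|\partial X|$. Larger regions follow by taking complements.

For the magic, put $Y=X\cap Q$, so that

$$\tilde M_2(\psi_X)=\tilde M_2(\psi_Y)\le-\log\Big[2^{-|Y|}\sum_P\langle P\rangle^4\Big].$$

The identity term bounds this by $|Y|$. Next, as in Ref. [19], keep only the $2^{|Y|}$ diagonal Paulis. A computational-basis measurement has at most $2^s$ outcomes, so Parseval's identity gives $\sum\langle P\rangle^2\ge2^{|Y|-s}$. By Cauchy–Schwarz, $\sum\langle P\rangle^4\ge2^{|Y|-2s}$. Therefore $\tilde M_2(\psi_X)\le\min\{|Y|,2s\}$, and Eq. (A1) gives Eq. (3).

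CNOT gates map $\psi$ to an $m$-qubit state padded with zeros, so $\nu(\psi)\le m$. A non-diagonal stabilizer would force two phases to differ by a multiple of $\pi/2$, which has probability zero. Diagonal stabilizers confine the support to $2^{\nu(\psi)}$ strings. Almost surely, then, $\nu(\psi)\ge s\ge S(\psi_X)$ for every $X$. ∎

*Proof of Theorem 1.* By the choice of $s$, the distance in Lemma 2 is at most $1/8$ for up to $k+1$ copies.

For parts 1 and 2, take $m=\mu$ and $\ell=L/2$. Place $Q_1$ on the hyperplane $x_1=L/2$ and $Q_2$ on $x_1=L$. Since $\mu\le(2\ell)^{D-1}$, Lemma 3 applies to both $\mathcal E_s$ and $\mathcal E_\mu$.

1. An estimator with error below $(\mu-s)/2$ would distinguish these ensembles with advantage at least $1/3>1/8$.

2. Consider the event that at least $t(s+1)$ pairs are output and all pass the Bell projection. On $\mathcal E_s$, the $t$ copies have Schmidt rank $2^{ts}$, so this event has probability at most $1/2$. On $\mathcal E_\mu$, its average probability is at most $1/2+1/8<2/3$.

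3. Take

$$\ell=\lceil s^{1/(D-1)}/2\rceil,\qquad m=\min\{\nu,\lfloor L/(2\ell)\rfloor a\}.$$

Then $\ell\le L/2$ and $\ell\le s^{1/(D-1)}$, so $m\ge s$ and $m\ge\min\{\nu,n/(4s^{1/(D-1)})\}$. Each half of the lattice contains at least $\lfloor L/(2\ell)\rfloor$ hyperplanes on which $\ell$ divides $x_1$. Place $Q$ on these, so that Lemma 3 applies to $\mathcal E_s$.

The output fidelity is the expectation of the swap operator between the output and one extra copy of $\psi$. It is thus the expectation of an observable of norm at most one in $\psi^{\otimes(k+1)}$. Its averages over $\mathcal E_s$ and $\mathcal E_m$ differ by at most $1/4$.

However the copies are allocated to the two parties, the output has Schmidt number at most $2^{M_-}$. States in $\mathcal E_m$ are maximally entangled with rank $2^m$. Hence $2/3\le2^{M_--m}+1/4$, which gives $M_-\ge m-1$. ∎

## Appendix B: Proofs of Lemma 1 and Theorem 2

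We use the following elementary step. Let $\Pi$ be a known projector of rank $R$. Estimating matrix entries with Hoeffding's inequality determines $\Pi\psi_X\Pi$ within trace norm $\tau$, with failure probability $\delta$, from $\mathrm{poly}(R/\tau)\log(1/\delta)$ copies. If $\Pi'\le\Pi$ projects onto the top $R'$ eigenvectors of the estimate, then

$$\mathrm{tr}(\Pi'\psi_X)\ge\sum_{i\le R'}\lambda_i(\Pi\psi_X\Pi)-2\tau,\tag{B1}$$

where eigenvalues are in decreasing order.

### 1. Proof of Lemma 1

**(a)** We count Paulis modulo phases. Let $\mathcal S$ be the stabilizer group and $\mathcal S_X$ its subgroup supported on $X$. The function $\langle P\rangle^2$ is constant on cosets of $\mathcal S$. Its sum over all Paulis is $2^n$, so its sum over coset representatives is $2^{\nu(\psi)}$. Each coset contains either zero or $|\mathcal S_X|$ Paulis on $X$. Therefore

$$2^{|X|-S_2(\psi_X)}=\sum_{P\text{ on }X}\langle P\rangle^2\le|\mathcal S_X|\,2^\nu.\tag{B2}$$

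Bell measurements on two pairs of copies measure all the commuting operators $P^{\otimes4}$ on $X$. The outcome is a character $\chi(P)=\pm1$ with mean $\langle P\rangle^4$. Let $H$ be the common kernel of $\mathrm{poly}(n/\varepsilon)$ such characters. It contains $\mathcal S_X$.

Put $\xi=\varepsilon/(2n)$. A Pauli with $\langle P\rangle^2\le1-\xi$ survives each round with probability at most $1-\xi/2$. By a union bound, no such Pauli lies in $H$, except with probability $\varepsilon/2$. Then $H$ is abelian, because anticommuting Paulis satisfy $\langle P\rangle^2+\langle P'\rangle^2\le1$.

Measure at most $n$ generators of $H$ on one more copy. With probability at least $1-n\xi$, all of them return their likelier sign. That joint eigenspace has weight at least $1-n\xi$ and dimension $2^{|X|}/|H|$. Eq. (B2) gives the bound on $q$, and a Clifford circuit performs the encoding.

**(b)** Tile $X$ by at most $(2L/\ell)^D$ boxes with sides at most $\ell$. Order each box lexicographically, and let $X_j$ be its first $j$ sites. Every axis-parallel line meets $X_j$ in an interval, so $|\partial X_j|\le2D\ell^{D-1}$.

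For $0<\alpha<1$, put $Z=\sum_i\lambda_i^\alpha$ for the spectrum of $\psi_{X_j}$. Since $\lambda_R^\alpha\le Z/R$, we obtain the standard tail bound [20]

$$\sum_{i>R}\lambda_i\le\lambda_R^{1-\alpha}Z\le\big(2^{S_\alpha(\psi_{X_j})}/R\big)^{(1-\alpha)/\alpha}.$$

Set $\tau=\varepsilon/(3n)$ and

$$\log R=\Big\lceil2Dc\,\ell^{D-1}+\frac{\alpha}{1-\alpha}\log\frac1\tau\Big\rceil.$$

Every tail is then at most $\tau$. For $\alpha=0$, it vanishes.

We build projectors $\Pi_j$ on $X_j$ of rank at most $R$, starting from $\Pi_0=1$. The operator $(\Pi_j\otimes I)\psi_{X_{j+1}}(\Pi_j\otimes I)$ acts on a known space of dimension at most $2R$. By eigenvalue interlacing, its tail beyond rank $R$ is also at most $\tau$. Eq. (B1), with $\delta=\varepsilon/n$, yields $\Pi_{j+1}$ satisfying

$$\mathrm{tr}(\Pi_{j+1}\psi_{X_{j+1}})\ge\mathrm{tr}(\Pi_j\psi_{X_j})-3\tau.$$

The tensor product of the final projectors of all boxes loses weight at most $3n\tau=\varepsilon$. It uses $q\le(2L/\ell)^D\log R$ qubits. Each step adds one isometry on at most $\log R+1$ qubits, so copies and time are both $\mathrm{poly}(Rn/\varepsilon)$.

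**(c)** Use the same boxes, now combining tomography with source coding as in Ref. [21]. For a box with $m\le\ell^D$ sites and marginal $\rho$, find a Hermitian $\hat\rho$ with $\|\hat\rho-\rho\|_\infty\le2^{-m}$. This takes $2^{O(m)}\log(n/\varepsilon)$ copies, with failure probability $\varepsilon/n$.

Normalize $\hat\rho+2^{1-m}I$, whose trace is at most $4$, to a state $\sigma$. Then $\sigma\ge(\rho+2^{-m}I)/4$. Operator monotonicity of the logarithm gives $-\mathrm{tr}(\rho\log\sigma)\le S(\rho)+2$.

Assign to the eigenvectors of $\sigma$ a prefix code with lengths $\lceil-\log\lambda_i(\sigma)\rceil$. Its expected length in $\rho$ is at most $S(\rho)+3=O(\ell^{D-1})$. By linearity of expectation, the total expected length over all boxes is $O(n/\ell)$.

Let $\Pi$ project onto the product basis vectors of total length at most $q$. Kraft's inequality bounds its rank by $2^q$. Markov's inequality gives weight at least $1-\varepsilon$ for some $q=O(n/(\varepsilon\ell))$. Concatenating and parsing the codewords reversibly takes time $\mathrm{poly}(n,2^{\ell^D})$. ∎

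### 2. From compression to protocols

**Dilution.** Suppose Alice has compressed $\bar A$ to $q$ qubits with error $\varepsilon$. She measures $\Pi$ on a fresh copy, encodes, and teleports $q$ qubits, which Bob decodes. The fidelity is at least $(1-\varepsilon)^3$, which exceeds $2/3$ for $\varepsilon=1/10$.

**Tomography.** Suppose $\Lambda$ has been compressed to $q$ qubits with error $\varepsilon$. The operator $\Pi\psi\Pi$ has rank one. Eq. (B1) with $R'=1$ gives $\hat\psi$ of fidelity at least $1-3\varepsilon$, with overall probability at least $1-2\varepsilon$. This uses $\mathrm{poly}(2^q/\varepsilon)$ further copies.

**Dilution after tomography.** Suppose $\hat\psi$ is within trace distance $0.01$ of $\psi$, and let $q\ge20S(\psi_A)$. By Markov's inequality, the eigenvalues of $\psi_{\bar A}$ that are at least $2^{-q}$ have total weight at least $0.95$. There are at most $2^q$ of them. The top $2^q$ eigenvectors of $\hat\psi_{\bar A}$ therefore capture weight at least $0.93$ of $\psi_{\bar A}$, and $q$ Bell pairs suffice.

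### 3. Proof of Theorem 2

1. Apply Lemma 1(a) to $\bar A$ with $\varepsilon=1/n$. It gives $q-\nu\le S_2(\psi_A)\le S(\psi_A)$. Dephasing with respect to $\Pi$ cannot lower the entropy, so $S(\psi_A)\le1+q+\varepsilon n=q+2$. Output $q+1-\nu/2$.

2. Lemma 1(a) gives dilution with $ca+\nu$ pairs. Alternatively, use Lemma 1(b) with
$$\ell=\min\{L,\lfloor(\beta\log k)^{1/(D-1)}\rfloor\}.$$
For a small constant $\beta$ and large $b$, this uses fewer than $k$ copies and has $\ell^{D-1}=\Omega(\log n)$. Its cost is $O(n/\ell)=O(a+n/(\log k)^{1/(D-1)})$. Use whichever guarantee is better.

3. Compress $\Lambda$ with $\varepsilon=n^{-3}$, using Lemma 1(a) if $\nu\le a$, and Lemma 1(b) with $\ell=L$ otherwise. Then $q=O(\mu+\log n)$, so tomography uses $2^{O(\mu)}\mathrm{poly}(n)$ copies. By Fannes' inequality, $\hat S=S(\hat\psi_A)$ is within $o(1)$ of $S(\psi_A)$. This gives the estimator, and dilution with $\lceil20(\hat S+1)\rceil$ pairs.

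For distillation we use entanglement concentration [22]. The surprisal of the Schmidt distribution of $\hat\psi$ has variance $O(n^2)$. By Chebyshev's inequality, for a suitable $t=\Theta(n^2)$, the state $\hat\psi^{\otimes t}$ has fidelity at least $0.99$ with a state whose Schmidt probabilities are at most $2^{1-t(\hat S-1/4)}$. Nielsen's theorem [23] converts that state by LOCC into at least $t(\hat S-1/2)$ Bell pairs. Since $t\varepsilon=o(1)$, the same protocol succeeds on $\psi^{\otimes t}$ with probability at least $0.9-o(1)$. ∎

## Appendix C: Proof of Theorem 3

### 1. Upper bounds

Use Lemma 1(c) on $\bar A$, with $\ell=\lfloor(\beta\log k)^{1/D}\rfloor$ for a small constant $\beta$. This gives dilution with $O(n/(\log k)^{1/D})$ pairs in time $\mathrm{poly}(k)$.

Next, use it on $\Lambda$ with $\ell=\lceil n^{1/(D+1)}\rceil$ and $\varepsilon=10^{-5}$. Both $\ell^D$ and $q$ are $O(n^{D/(D+1)})$. By Appendix B.2, tomography uses $2^{O(n^{D/(D+1)})}$ copies, after which $\lceil20ca\rceil$ pairs suffice. This matches Eq. (2).

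Finally, $2^{O(n)}$ copies always suffice to estimate the entropy to any fixed accuracy, and $n/2$ pairs always suffice for dilution.

### 2. A converse for sending unknown states

**Lemma 4.** *Let $(\rho,\chi)$ be a random pair of states, with $\rho$ on Alice's input and $\chi$ on Bob's output. Suppose that*

$$\mathbb E[\rho\otimes\chi]\le\lambda\,\mathbb E[\rho]\otimes I.$$

*Any channel $\mathcal N$ from Alice to Bob implemented by LOCC and $M_-$ Bell pairs satisfies $\mathbb E\,\mathrm{tr}[\chi\mathcal N(\rho)]\le2^{M_-}\lambda$.*

*Proof.* An LOCC protocol has product Kraus operators, and Bob's only input has dimension $2^{M_-}$. Hence $\mathcal N$ has Kraus operators $K$ of rank at most $2^{M_-}$.

Let $\mathbb F$ be the swap and put $G_K=(K^\dagger\otimes I)\mathbb F(K\otimes I)$. Then $\mathrm{tr}(\chi K\rho K^\dagger)=\mathrm{tr}[(\rho\otimes\chi)G_K]$. A singular value decomposition $K=\sum_i\kappa_i|u_i\rangle\langle v_i|$ gives

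$$G_K=\sum_{i,j}\kappa_i\kappa_j\,|v_i\rangle\langle v_j|\otimes|u_j\rangle\langle u_i|.$$

Consequently $\|G_K\|_1\le(\sum_i\kappa_i)^2\le\mathrm{rank}(K)\,\mathrm{tr}(KK^\dagger)$.

With $\sigma=\mathbb E[\rho]$, the hypothesis lets us write $\mathbb E[\rho\otimes\chi]=\lambda(\sigma^{1/2}\otimes I)Z(\sigma^{1/2}\otimes I)$ with $0\le Z\le I$. Therefore

$$\mathbb E\,\mathrm{tr}[\chi\mathcal N(\rho)]\le\lambda\sum_K\|G_{K\sigma^{1/2}}\|_1\le\lambda2^{M_-}\sum_K\mathrm{tr}(K\sigma K^\dagger)=\lambda2^{M_-}.\qquad∎$$

### 3. Lower bounds for dilution and tomography

Let $k\ge n$, $\ell=\lceil(4\log(k+1))^{1/D}\rceil$ and $m=\ell^D$. In the stated ranges of $k$, we have $\ell\le L/2$. Place $N\ge n/(4\ell)^D$ disjoint cubes of side $\ell$ in $\bar A$. On cube $j$, put

$$|\psi_j\rangle=\sqrt{1-\eta}\,|0^m\rangle+\sqrt\eta\,|\phi_j\rangle.$$

The $\phi_j$ are independent Haar-random states orthogonal to $|0^m\rangle$, in a space of dimension $d=2^m-1$. All other sites are in $|0\rangle$.

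**The area law.** Entropies add over cubes. Suppose $X$ splits a cube, with $g\ge1$ edges of $\partial X$ inside it, and let $Y$ be the smaller part. Eq. (1), applied to the cube, gives $|Y|\le\ell g$.

A computational-basis measurement on $Y$ returns all zeros with probability at least $1-\eta$. Hence $S(\psi_Y)\le1+\eta|Y|$. For $\eta=1/\ell$ this is at most $2g$, so $\psi\in\mathcal A_1$.

For $\alpha>1$, the largest eigenvalue of $\psi_Y$ gives $S_\alpha(\psi_Y)\le\frac{\alpha}{\alpha-1}\log\frac1{1-\eta}$. A small constant $\eta$ then ensures $\psi\in\mathcal A_\alpha$. In both cases $\eta\ge1/\ell$ for large $n$.

**One cube.** The average $\mathbb E[\phi_j^{\otimes u}]$ is the projector onto the symmetric subspace divided by $\binom{d+u-1}{u}$. The symmetric subspace of $u+1$ copies lies inside that of the first $u$ copies tensored with the last. For $0\le u\le k$, it follows that

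$$\mathbb E[\phi_j^{\otimes(u+1)}]\le\frac{u+1}{d+u}\,\mathbb E[\phi_j^{\otimes u}]\otimes I\le\lambda\,\mathbb E[\phi_j^{\otimes u}]\otimes I,\qquad\lambda=\frac{k+1}{d}.$$

Write $|\psi_j\rangle^{\otimes k}=\sum_uV_u|\phi_j\rangle^{\otimes u}$, with linear maps $V_u$ independent of $\phi_j$. Phase invariance of the Haar measure removes the cross terms between different $u$. Thus

$$\mathbb E[\psi_j^{\otimes k}\otimes\phi_j]\le\lambda\,\mathbb E[\psi_j^{\otimes k}]\otimes I.\tag{C1}$$

**All cubes.** For $J\subseteq\{1,\dots,N\}$, let $|\phi_J\rangle$ be the state of $\bar A$ with $\phi_j$ on the cubes in $J$ and zeros elsewhere. Tensoring Eq. (C1) over $J$ and applying Lemma 4 gives

$$\mathbb E\,\langle\phi_J|\mathcal N(\psi^{\otimes k})|\phi_J\rangle\le2^{M_-}\lambda^{|J|}.$$

Bob's target is $\sum_J\sqrt{p_J}|\phi_J\rangle$, where $p_J=\eta^{|J|}(1-\eta)^{N-|J|}$ and the $|\phi_J\rangle$ are orthonormal. Split it into the part $|v\rangle$ with $|J|<r\equiv\eta N/2$ and the remainder. Chernoff's bound gives $\langle v|v\rangle\le e^{-\eta N/8}$. By Cauchy–Schwarz,

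$$\psi_{\bar A}\le2|v\rangle\langle v|+2\sum_{|J|\ge r}\phi_J.$$

For $i\ge r$, we have $\binom Ni\le(2e/\eta)^i$. Since $k+1\le2^{m/4}$ and $\eta\ge1/\ell$, also $2e\lambda/\eta\le2^{-m/2}$ for large $n$. The average fidelity therefore satisfies

$$\mathbb EF\le2e^{-\eta N/8}+2^{M_-+1}\sum_{i\ge r}2^{-mi/2}\le2e^{-\eta N/8}+2^{M_-+2-\eta Nm/4}.$$

If $\eta N\ge16$, the first term is below $1/3$. Fidelity $2/3$ then forces

$$M_-\ge\eta Nm/4-4=\Omega(\eta n).\tag{C2}$$

For $\alpha=1$, we have $\eta N\ge n/(4^D\ell^{D+1})\ge16$ whenever $\log k\le c_1n^{D/(D+1)}$ with $c_1$ small. Eq. (C2) becomes $M_-=\Omega(n/(\log k)^{1/D})$. For $\alpha>1$, the condition holds whenever $\log k\le c_1n$, and Eq. (C2) gives $M_-=\Omega(n)$.

These hard states are product across $A|\bar A$. A tomography algorithm would let Alice send a classical description to Bob, achieving fidelity at least $0.81$ with no Bell pairs. This contradicts Eq. (C2), so tomography on $\mathcal A_1$ needs $2^{\Omega(n^{D/(D+1)})}$ copies.

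### 4. Lower bound for estimation

In Appendix A, take $Q_1=A$, $Q_2=\bar A$, $m=n/2$ and $\eta=1/L$. For $0<|X|\le n/2$, the measurement bound above and Eq. (1) give

$$S(\psi_X)\le1+|X|/L\le2|\partial X|.$$

Thus every state in $\mathcal E_{s,\eta}$ lies in $\mathcal A_1$. Its entanglement satisfies $\eta s\le S(\psi_A)\le\eta s+h(\eta)$, where $h$ is the binary entropy.

For $s=\lfloor m/4\rfloor$ and $s=m$, the entanglement is $(1/8+o(1))a$ and $(1/2+o(1))a$, respectively. An estimator with relative error $1/3$ distinguishes these values. Lemma 2 then requires $\binom k22^{-\lfloor m/4\rfloor}\ge1/3$, so $k=2^{\Omega(n)}$. ∎

## References

[1] J. Eisert, M. Cramer and M. B. Plenio, Rev. Mod. Phys. **82**, 277 (2010).

[2] H. Wilming and J. Eisert, *Single-shot holographic compression from the area law*, arXiv:1809.10156.

[3] S. Aaronson et al., *Quantum pseudoentanglement*, arXiv:2211.00747.

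[4] L. Leone, J. Rizzo, J. Eisert and S. Jerbi, *Entanglement theory with limited computational resources*, arXiv:2502.12284.

[5] T. Utsumi, J. Rizzo, R. Takagi and L. Leone, *Computational entanglement distillation beyond pure states*, arXiv:2610.06787.

[6] A. Gu, S. F. E. Oliviero and L. Leone, *Magic-induced computational separation in entanglement theory*, arXiv:2403.19610.

[7] R. A. Macêdo and R. Chaves, *Entanglement manipulation and magic area-laws*, arXiv:2610.08727.

[8] A. Bouland et al., *Public-key pseudoentanglement and the hardness of learning ground state entanglement structure*, arXiv:2311.12017.

[9] Z. Cheng, X. Feng and M. Ippoliti, *Pseudoentanglement from tensor networks*, arXiv:2410.02758.

[10] Y. Ge and J. Eisert, *Area laws and efficient descriptions of quantum many-body states*, arXiv:1411.2995.

[11] M. Cramer et al., Nat. Commun. **1**, 149 (2010).

[12] L. Leone, S. F. E. Oliviero and A. Hamma, Phys. Rev. Lett. **128**, 050402 (2022).

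[13] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[14] B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301 (2000).

[15] S. Grewal, V. Iyer, W. Kretschmer and D. Liang, *Efficient learning of quantum states prepared with few non-Clifford gates*, arXiv:2305.13409.

[16] OpenAI, *A two-dimensional area law from a global spectral gap*, preprint, github.com/openai/math (2026).

[17] T. Kuwahara, *The Rényi area law conjecture is false below α = 1 in high dimensions*, arXiv:2610.15199.

[18] N. Schuch, M. M. Wolf, F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **100**, 030504 (2008).

[19] A. Gu et al., Phys. Rev. Lett. **132**, 210602 (2024).

[20] F. Verstraete and J. I. Cirac, Phys. Rev. B **73**, 094423 (2006).

[21] C. H. Bennett, A. W. Harrow and S. Lloyd, *Universal quantum data compression via gentle tomography*, arXiv:quant-ph/0403078.

[22] C. H. Bennett, H. J. Bernstein, S. Popescu and B. Schumacher, Phys. Rev. A **53**, 2046 (1996).

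[23] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).
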